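\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\po}{\mathsf{po}}
\newcommand{\rf}{\mathsf{rf}}
\newcommand{\mo}{\mathsf{mo}}
\newcommand{\rb}{\mathsf{rb}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hb}{\mathsf{hb}}
\newcommand{\rhb}{\mathsf{rhb}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\tx}[1]{#1_{\mathrm{tx}}}
\newcommand{\intra}[1]{#1_{\mathrm{in}}}
\newcommand{\loc}[1]{#1_{\mathrm{loc}}}
\newcommand{\ar}[1]{\xrightarrow{#1}}
\newcommand{\RS}{\mathit{RS}}
\newcommand{\WS}{\mathit{WS}}
\newcommand{\RL}{\mathtt{RL}}
\newcommand{\RU}{\mathtt{RU}}
\newcommand{\WL}{\mathtt{WL}}
\newcommand{\WU}{\mathtt{WU}}
\newcommand{\PL}{\mathtt{PL}}
\newcommand{\rl}{\mathit{rl}}
\newcommand{\pl}{\mathit{pl}}
\newcommand{\un}{\mathit{un}}
\newcommand{\buf}{\mathit{buf}}
\newcommand{\snap}{\mathit{snap}}
\newcommand{\pre}{\mathit{pre}}
\newcommand{\NT}{\mathcal{N}}
\newcommand{\Wr}{\mathcal{W}}
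\newcommand{\out}[2]{\mathsf{outcomes}_{\mathrm{#2}}(#1)}
\newcommand{\impl}[1]{\llbracket #1\rrbracket}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1}\;\;}

\begin{document}

\title{On the Equivalence of Declarative and Lock-Based Snapshot Isolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Snapshot isolation (SI) can be specified by an acyclicity axiom on execution
graphs. Raad, Lahav and Vafeiadis showed that two implementations built from
reader-writer locks, one eager and one lazy, have exactly the outcomes allowed
by this axiom when run under release/acquire consistency.

We give a short proof of their theorem that treats both implementations at
once. Each transaction is reduced to two points in its code, one after it has
taken its snapshot and one after it has promoted its locks. For soundness,
every dependency between transactions orders two such points in
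happens-before. For completeness, we sort the points topologically and run the
code sequentially.

We then apply the method to \emph{robust} SI (RSI), where transactions may race
with non-transactional code. A two-thread example shows that the soundness
claim for RSI fails as originally stated. We repair its side condition and
prove the corrected equivalence.
\end{abstract}

\section{Introduction}

Transactions let a programmer treat a group of memory accesses as one action,
and a consistency model says how far an implementation may depart from that
picture. Under \emph{snapshot isolation} (SI)~\cite{SI}, a transaction reads
the state as it was when the transaction began, and two transactions may
overlap in time provided that they write to different locations. Cerone and
Gotsman~\cite{CG} characterised SI without reference to time, by forbidding
certain cycles of dependencies.

Raad, Lahav and Vafeiadis~\cite{RLV} gave a third description, suited to
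software transactional memory (STM). They compile transactions to ordinary
accesses guarded by multiple-readers-single-writer (MRSW) locks, in either an
\emph{eager} or a \emph{lazy} way. Their main theorem states that under
release/acquire (RA) consistency both compiled programs have precisely the
outcomes that the Cerone--Gotsman axiom gives the original one. They state a
similar theorem for \emph{robust snapshot isolation} (RSI), which also admits
non-transactional accesses.

The proofs in~\cite{RLV} take a separate appendix for each of the four
implementations. For SI, completeness is the hard part. The transactions are
totally ordered and grouped into phases for each location, and a lock order is
built from the phases. As some lock edges run against the total order, two
inductions over happens-before paths are then needed to exclude cycles.

In this article we order \emph{halves} of transactions, after which no edge
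runs backwards and these inductions disappear. We obtain the SI theorem in
full (Theorem~\ref{thm:si}), for both implementations, with restarts, and for
both lock specifications considered in~\cite{RLV}. The same lemmas settle RSI,
although there the statement has to change: we refute the original soundness
claim, and prove completeness unconditionally and soundness under a corrected
side condition (Theorem~\ref{thm:rsi}). We take definitions from~\cite{RLV},
but assume no result from it or from elsewhere.

\paragraph{Outline}
In \S\ref{sec:ideas} we recall the implementations and explain the idea of the
proof. In \S\ref{sec:framework} we fix the declarative framework. We prove the
SI theorem in \S\ref{sec:si} and treat RSI in \S\ref{sec:rsi}. Earlier work is
discussed in \S\ref{sec:related}.

\section{Background and Main Ideas}\label{sec:ideas}

\subsection{The Reference Implementations}

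Figure~\ref{fig:impl} shows the code of~\cite[Figs.~3--5]{RLV}, arranged so
that all four variants have the same steps. Every location has an MRSW lock,
and a reader lock can be \emph{promoted} to a writer lock. To avoid deadlock, a
promotion may fail while another thread is promoting the same lock. The
transaction then \emph{restarts}: it releases its locks and begins a new
\emph{attempt}.

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|p{0.38\textwidth}|p{0.41\textwidth}|}
\hline
 & \textbf{Eager} & \textbf{Lazy}\\\hline
1. Snapshot &
Take the reader lock of each $x\in\RS\cup\WS$. Then do $\buf[x]:=x$ for each
$x\in\RS$. &
Set $\RS=\WS=\emptyset$ and run the body on $\buf$. At the first access to
$x$, take its reader lock; if this access is a read, also add $x$ to $\RS$ and
do $\buf[x]:=x$. A write to $x$ adds $x$ to $\WS$.\\\hline
2. Validate &
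(RSI only.) Read each $x\in\RS$ again. If a value has changed, go back to the
reads of step~1. &
(RSI only.) Read each $x\in\RS$ again. If a value differs from the one read in
step~1, restart.\\\hline
3. Release & \multicolumn{2}{l|}{Release the reader lock of each
$x\in\RS\setminus\WS$.}\\\hline
4. Promote & \multicolumn{2}{l|}{Promote the lock of each $x\in\WS$; on
failure, restart.}\\\hline
5. Write &
Run the body on $\buf$, performing each of its writes in memory as well. &
SI: do $x:=\buf[x]$ for each $x\in\WS$. RSI: replay all writes of the body, in
order.\\\hline
6. Unlock & \multicolumn{2}{l|}{Release the writer lock of each
$x\in\WS$.}\\\hline
\end{tabular}
\caption{The implementations of a transaction. To run the body \emph{on}
$\buf$ is to replace each access to $x$ by one to the local variable
$\buf[x]$.}
\label{fig:impl}
\end{figure}

Non-transactional code is left unchanged. The bookkeeping variables are
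thread-local and are not part of the outcome, and a restart resets the
registers of the body. The eager code is given its read and write sets $\RS$
and $\WS$ in advance. As in~\cite{RLV}, supersets suffice for soundness, while
completeness is for the exact sets of the run in question. (A location that is
written before it is read may be included in $\RS$ or not.) With exact sets, a
transaction that accesses no location generates no event and can be ignored.

\subsection{Two Points per Transaction}

In the last attempt of a transaction $T$, let the \emph{snapshot point} $s_T$
be the end of (the last repetition of) step~1, and let the \emph{commit point}
$c_T$ be the end of step~4. We call the reads of that repetition the
\emph{snapshot reads} of $T$, and those of the subsequent step~2 its
\emph{validation reads}. Three facts can be read off Fig.~\ref{fig:impl}.
\begin{description}
\item[(F1)] The lock events of a thread on a location form consecutive
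\emph{sections}, each of the form acquire--release or, if \emph{promoted},
acquire--promote--release. Failed attempts write to no location.
\item[(F2)] The last attempt has a section on every location that the body
accesses, promoted if the body writes to it, and it reads a location only after
locking it. Its events come in the following order: acquisitions and snapshot
reads, $s_T$, validation reads, reader releases, promotions, $c_T$, writes,
writer releases.
\item[(F3)] A read of $x$ in the body returns the value that the body last
wrote to $x$ or, if there is none, the value of the snapshot read of $x$.
\end{description}

The two points act as start and commit times. If $T$ reads or overwrites what
$U$ wrote, the locks force $c_U$ before $s_T$. If $U$ overwrites what $T$ read,
they force $s_T$ before $c_U$. The SI axiom says exactly that such constraints
form no cycle, which gives soundness. Conversely, given an order on the points
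that meets the constraints, we execute steps 1--3 atomically at $s_T$ and steps
4--6 atomically at $c_T$. Between the two, $T$ holds only reader locks on its
write set. These could obstruct only another writer of the same locations, and
SI lets no such writer overlap with~$T$.

\section{A Declarative Framework for STM}\label{sec:framework}

\paragraph{Notation}
We write $r;r'$ for composition, $r^?$ and $r^+$ for reflexive and transitive
closure, and $[A]$ for the identity on $A$. The restriction of $r$ to pairs of
events on the same location is $\loc r$.

\begin{definition}[Execution graphs]
An \emph{event} is a read, a write or an atomic update of a location, or a lock
event on a location: reader acquisition ($\RL$) or release ($\RU$), writer
acquisition ($\WL$) or release ($\WU$), or successful promotion ($\PL$).
Updates count as both reads and writes. An \emph{execution graph} is a finite
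set of events, including an initial write of $0$ to each location, with the
following relations.
\begin{itemize}
\item \emph{Program order} $\po$ totally orders each thread and puts the
initial writes first.
\item \emph{Reads-from} $\rf$ gives each read a unique \emph{source}, a write
with the same location and value.
\item \emph{Modification order} $\mo$ totally orders the writes to each
location.
\item \emph{Lock order} $\lo$ is a strict partial order on the lock events of
each location.
\end{itemize}
The \emph{transactions} of the graph are disjoint $\po$-intervals of reads and
writes that contain no updates.
\end{definition}

\emph{Reads-before} is $\rb=(\rf^{-1};\mo)\setminus\mathrm{id}$. Let $\Wr$ be
the set of writes, $\NT$ the set of non-transactional events, and $\st$ the
relation of lying in the same transaction. Put
\[
\intra r=r\cap\st,\qquad \tx r=\st;(r\setminus\st);\st .
\]
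We also view $\tx r$ as a relation on transactions: $T\ar{\tx r}U$ holds when
$T\ne U$ and some $r$-edge leads from $T$ to $U$. A transactional read is
\emph{internal} if its source is in the same transaction, and \emph{external}
otherwise.

All models of~\cite{RLV} make the initial writes $\mo$-least, and we assume
this throughout. No edge then enters them from another event, so it is
immaterial whether they count as a transaction; we place them in $\NT$.

A graph is an \emph{execution} of a program $P$ if the events of each thread
are those of a terminating run of its code. Its \emph{outcome} is the final
state of the registers. For a model $M$, the set $\out PM$ consists of the
outcomes of the $M$-consistent executions of~$P$.

\section{Snapshot Isolation (SI)}\label{sec:si}

A program is \emph{transactional} if all its accesses are made in transactions.

\begin{definition}[SI consistency~\cite{CG,RLV}]
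An execution of a transactional program is \emph{SI-consistent} if
\begin{align}
&\intra\rf\cup\intra\mo\cup\intra\rb\subseteq\po,\tag{\textsc{int}}\label{int}\\
&(\tx\po\cup\tx\rf\cup\tx\mo);\tx\rb^{?}\ \text{ is acyclic.}
\tag{\textsc{ext}}\label{ext}
\end{align}
\end{definition}

\begin{definition}[RA consistency~\cite{RLV}]
Let $\hb=(\po\cup\rf\cup\lo)^+$, and let $\mathcal L$ be the set of lock
events. An execution of an implementation is \emph{RA-consistent} if
\begin{align}
&\text{$\lo$ orders each $\WL$, $\WU$ or $\PL$ event with every other}\notag\\
&\qquad\text{lock event on its location,}\tag{\textsc{WSync}}\label{wsync}\\
&[\WL\cup\PL];(\lo\setminus\po);[\mathcal L]\subseteq\po;[\WU];\lo,
\tag{\textsc{WEx}}\label{wex}\\
&[\RL];(\lo\setminus\po);[\WL\cup\PL]\subseteq\po;[\RU\cup\PL];\lo,
\tag{\textsc{RShare}}\label{rshare}\\
&\loc\hb\cup\mo\cup\rb\ \text{ is acyclic.}\tag{\textsc{Acyc}}\label{acyc}
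\end{align}
\end{definition}

Every event has a location, so \eqref{acyc} makes $\hb$ irreflexive. Our
implementations generate no $\WL$ events.

\begin{theorem}[Soundness and completeness; {\cite[Theorem~1]{RLV}}]
\label{thm:si}
If $P$ is a transactional program, with eager and lazy SI implementations
$\impl P_{\textsc e}$ and $\impl P_{\textsc l}$, then
\[
\out P{SI}=\out{\impl P_{\textsc e}}{RA}=\out{\impl P_{\textsc l}}{RA}.
\]
\end{theorem}

The rest of this section is the proof, in which $\impl P$ denotes either
implementation.

\subsection{Lock Ordering}

Write $\rl(A)$ and $\un(A)$ for the first and last events of a section $A$, and
$\pl(A)$ for its promotion, if any. A relation $\lhd$ \emph{separates sections}
if, for any two distinct sections $A,B$ on one location with $B$ promoted,
\[
\un(B)\lhd\rl(A)\qquad\text{or}\qquad\un(A)\lhd\pl(B).
\]
This single property replaces the three lock axioms.

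\begin{lemma}\label{lem:lock}
Consider an execution of any of the implementations.
\begin{enumerate}
\item[(a)] If it is RA-consistent, then $\hb$ separates sections.
\item[(b)] If a strict partial order $\lhd$ contains $\po$ and separates
sections, then its restriction to pairs of lock events on the same location is
a lock order satisfying \eqref{wsync}, \eqref{wex} and \eqref{rshare}.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Sections of one thread are separated by $\po$, so let $A$ and $B$ belong to
different threads. By \eqref{wsync}, $\lo$ orders $\pl(B)$ and $\rl(A)$. If
$\pl(B)$ comes first, \eqref{wex} gives $\un(B)\ar\hb\rl(A)$. Otherwise
\eqref{rshare} puts the second event of $A$ $\hb$-before $\pl(B)$. If that
event is $\un(A)$, we are done. If it is $\pl(A)$, then $\pl(A)\ar\lo\pl(B)$ by
\eqref{wsync} and irreflexivity of $\hb$, and \eqref{wex} gives
$\un(A)\ar\hb\pl(B)$.

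(b) Inside a section $\lhd$ is $\po$, so only distinct sections $A,B$ matter.
Separation puts both $\pl(B)$ and $\un(B)$ before all of $A$, or both after all
of $A$. This gives \eqref{wsync}. If $\pl(B)$ precedes an event of $A$, we are
in the first case and $\un(B)$ witnesses \eqref{wex}. If $\rl(A)$ precedes
$\pl(B)$, we are in the second case and the second event of $A$ witnesses
\eqref{rshare}.\qed
\end{proof}

\subsection{Implementation Soundness}\label{sec:sound}

Let $H$ be an RA-consistent execution of $\impl P$. Up to the end of
Lemma~\ref{lem:dep}, we allow the RSI implementations and non-transactional
code too, as this costs nothing.

We first pad $H$. The lazy SI code performs only the last write of a body to
each location. Insert the earlier ones, in order and with no readers,
immediately before it in both $\po$ and $\mo$. Contracting each such group to
its last write sends every edge between groups or other events to an old edge
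of the same kind, and edges inside a group go forwards. Hence $H$ stays
RA-consistent. We also insert $s_T$ and $c_T$ into $\po$ as dummy events, which
leaves $\hb$ irreflexive and unchanged on the other events.

Suppose that $T$ accesses $x$ and that $U\ne T$ writes to $x$. Let $A$ and $B$
be the sections on $x$ of the last attempts of $T$ and $U$, respectively. By
Lemma~\ref{lem:lock}(a) and (F2), one of the following holds.
\begin{description}
\item[$U$ goes first on $x$:] $\un(B)\ar\hb\rl(A)$. Then $c_U$ and all writes
of $U$ are $\hb$-before $\rl(A)$, and so before $s_T$.
\item[$T$ goes first on $x$:] $\un(A)\ar\hb\pl(B)$. Then $s_T$, the snapshot
and validation reads of $T$, and its writes to $x$ are $\hb$-before $c_U$, and
so before all writes of~$U$.
\end{description}

Now define a graph $G$. Its events are the non-transactional events of $H$ and
the accesses made by the bodies in their last attempts, in the program order of
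$P$. Its writes are those of $H$, with the same $\mo$, and non-transactional
reads keep their sources. A read of $x$ in $T$ reads from the last earlier
write of $T$ to $x$ if there is one, and otherwise from
\[
\snap(T,x)=\text{the $\mo$-greatest write $w$ to $x$ with $w\ar\hb s_T$.}
\]
Call a read \emph{faithful} if its source carries the value that the body
obtained in $H$. Internal reads are faithful by (F3). If all reads are
faithful, then $G$ is an execution of $P$ with the same outcome as $H$. The
consistency axioms do not mention values, so we can examine them first. Below,
$\hb$ always refers to $H$.

\begin{lemma}\label{lem:dep}
The graph $G$ satisfies \eqref{int} and has the following properties.
\begin{enumerate}
\item[(a)] If $w\ar\hb s_T$, then no $\mo$ or $\rb$ edge leads from $T$ to $w$.
\item[(b)] If $U\ar{\tx{(\mo\,\cup\,\mo^?;\rf)}}T$, then $U$ goes first on some
location. Hence $c_U\ar\hb s_T$.
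\item[(c)] If $T\ar{\tx\rb}U$, then $T$ goes first on some location. Hence
$s_T\ar\hb c_U$.
\end{enumerate}
\end{lemma}

\begin{proof}
The writes of $T$ follow $s_T$, so $\snap(T,x)\notin T$. By \eqref{acyc}, $\mo$
orders the writes of $T$ to $x$ as the body does. A read that follows any of
them reads from the latest. This gives \eqref{int}.

(a) All writes of $T$ are $\hb$-after $w$, so none is $\mo$-before $w$. This
also excludes an $\rb$ edge from an internal read. One from an external read
would contradict the maximality of $\snap(T,x)$.

(b) The edge leads from a write $w\in U$ to an access $a\in T$ on some $x$. If
$a$ is an internal read, replace it by its source. Then either $w\ar\mo a$ or
$w\ar{\mo^?}\snap(T,x)$. If $T$ went first on $x$, we would have $a\ar\hb w$ or
$\snap(T,x)\ar\hb s_T\ar\hb w$, respectively, against \eqref{acyc}.

(c) The edge ends in a write $w\in U$ to some $x$. If $U$ went first on $x$, we
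would have $w\ar\hb s_T$, against (a).\qed
\end{proof}

\paragraph{Proof of Soundness}
Let $P$ be transactional. A $\tx\po$, $\tx\rf$ or $\tx\mo$ edge from $U$ to $T$
gives $c_U\ar\hb s_T$, by program order or Lemma~\ref{lem:dep}(b). A
$\tx\rb^?$ edge from $T$ to $V$ gives $s_T\ar\hb c_V$, by program order or
Lemma~\ref{lem:dep}(c). A cycle violating \eqref{ext} would therefore give an
$\hb$-cycle of commit points. So $G$ is SI-consistent.

It remains to see that external reads are faithful. By (F3), it suffices that
in $H$ the snapshot read $r$ of $x$ by $T$ reads from $w=\snap(T,x)$. The
source of $r$ is $\hb$-before $s_T$, so if it is not $w$ then $r\ar\rb w$. In
that case $w$ is not initial, and belongs to some $U\neq T$. Since
$w\ar\hb s_T$, it is $U$ that goes first on $x$. As $r$ follows the
acquisition of the lock, $w\ar\hb r\ar\rb w$, against \eqref{acyc}.\qed

\subsection{Implementation Completeness}

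We begin by showing that a transaction reads from a snapshot.

\begin{lemma}\label{lem:read}
Let $T$ be a transaction in a graph satisfying \eqref{int}. Let $S$ be a set of
writes outside $T$ that contains the source of every external read of $T$, and
suppose that no $\mo$ or $\rb$ edge leads from $T$ into $S$. Then each read of
$x$ in $T$ reads from the last earlier write of $T$ to $x$ if there is one, and
otherwise from the $\mo$-greatest write to $x$ in $S$.
\end{lemma}

\begin{proof}
Let $r$ read from $w$. Suppose that $T$ has a last write $w'$ to $x$ before
$r$. We cannot have $w\ar\mo w'$, since $r\ar\rb w'$ violates \eqref{int}. Nor
can we have $w'\ar\mo w$: this is excluded by hypothesis if $w\in S$, and by
\eqref{int} and the choice of $w'$ if $w\in T$. So $w=w'$. If there is no such
$w'$, then $w\in S$ by \eqref{int}, and any $\mo$-later write in $S$ would be
$\rb$-after $r$.\qed
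\end{proof}

\paragraph{Proof of Completeness}
Let $G$ be an SI-consistent execution of $P$. Form a directed graph on the
symbols $s_T,c_T$ with the edges
\[
c_U\to s_T\ \text{ if }\ U\ar{\tx\po\,\cup\,\tx\rf\,\cup\,\tx\mo}T,
\qquad\quad
s_T\to c_V\ \text{ if }\ T\ar{\tx\rb^?}V .
\]
In particular $s_T\to c_T$. A cycle would alternate between the two kinds of
edges and violate \eqref{ext}, so the edges extend to a total order $<$. Let
$S_T$ consist of the initial writes and the writes of all $U$ with $c_U<s_T$.
This set meets the hypotheses of Lemma~\ref{lem:read}: an $\rf$ edge from $U$
to $T$ gives $c_U<s_T$, whereas an $\mo$ or $\rb$ edge from $T$ to $U$ gives
$s_T<c_U$.

Run $\impl P$ sequentially on a single memory, following $<$. At $s_T$ execute
steps 1 and~3 of $T$, and at $c_T$ execute steps 4--6, with every promotion
succeeding. This respects program order. By induction along $<$, each body
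repeats its run in $G$. Indeed, the writes to each location are performed in
$\mo$ order, by the $\tx\mo$ edges and \eqref{int}. At $s_T$, each location
therefore holds the value of its $\mo$-greatest write in $S_T$. By
Lemma~\ref{lem:read} and (F3), every read in the body of $T$ then obtains the
value that it has in~$G$.

Let $H$ be the graph of this run. Each read reads from the latest write, and
$\mo$ and $\lo$ order the writes and the lock events of each location by time.
All of $\po$, $\rf$, $\mo$, $\rb$ and $\lo$ go forwards in time, so
\eqref{acyc} holds. By Lemma~\ref{lem:lock}(b), it remains to check that time
separates sections. Let $A$ and $B$ be sections on $x$ of $T$ and $U\ne T$,
with $B$ promoted. Both $\pl(B)$ and $\un(B)$ occur in the block executed at
$c_U$. If $T$ does not write to $x$, all of $A$ occurs in the block executed at
$s_T$, which is earlier or later. If it does, then $\tx\mo$ relates $T$ and
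$U$, so $c_T<s_U$ or $c_U<s_T$, and the sections do not overlap. Thus $H$ is
RA-consistent and has the outcome of~$G$. This proves
Theorem~\ref{thm:si}.\qed

\paragraph{Stronger MRSW Locks}
A second lock specification in~\cite{RLV} adds the axiom \textsc{RSync}, that
$\lo$ orders any two reader events on a location. The lock order just
constructed is total on each location, so Theorem~\ref{thm:si} holds for that
specification as well. It also holds when promotions block rather than fail,
since our run never needs to restart.

\section{Robust Snapshot Isolation (RSI)}\label{sec:rsi}

We now allow non-transactional accesses and use the RSI implementations.

\begin{definition}[RSI consistency~\cite{RLV}]
Let $\mathcal R_{\mathrm E}$ be the set of external reads, and let $\rhb$ be
the transitive closure of the union of
\[
\begin{array}{ll@{\qquad}ll}
(1)&(\po\setminus\st)\ \cup\ [\Wr];\intra\po;[\Wr], &
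(2)&\rf;[\NT]\ \cup\ [\NT];\rf;\st,\\[2pt]
(3)&\tx\rf\cup\tx\mo\cup\tx{(\mo;\rf)}, &
(4)&[\mathcal R_{\mathrm E}];\tx\rb;[\Wr].
\end{array}
\]
A graph without lock events is \emph{RSI-consistent} if \eqref{int} holds and
$\loc\rhb\cup\mo\cup\rb$ is acyclic.
\end{definition}

\paragraph{A Counterexample}
Theorem~4 of~\cite{RLV} claims that RSI and its implementations have the same
outcomes under the following condition. For all $x$ and $v$, in every
RSI-consistent execution, either (i)~at most one \emph{non-transactional} write
stores $v$ in $x$, or (ii)~each such write is ordered by happens-before with
every transaction that accesses $x$. Now take the program below, where brackets
delimit transactions:
\[
[\,y:=2\,];\ y:=1;\ z:=1;\ x:=1;\ y:=2
\quad\big\|\quad
[\,a:=x;\ b:=y;\ c:=z\,].
\]
It satisfies (i), even if the initial writes are counted. Let the loops over
$\RS$ visit $x,y,z$ in this order; for any other fixed order, rename the
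locations. Both implementations have the following sequential, and hence
RA-consistent, run.
\begin{enumerate}
\item The left transaction completes. The right one reads $x=0$ and $y=2$.
\item The left thread does $y:=1;\ z:=1$. The right one reads $z=1$, which ends
its snapshot, and validates $x=0$.
\item The left thread does $x:=1;\ y:=2$. The right one validates $y=2$ and
$z=1$.
\end{enumerate}
The outcome is $(a,b,c)=(0,2,1)$, which RSI forbids. Indeed, $c=1$ puts $y:=1$
$\rhb$-before the right transaction, so $b=2$ must come from the final write.
Then $x:=1$ is also $\rhb$-before that transaction, and it cannot read $a=0$.

Validation is deceived here because a non-transactional write repeats the value
of a \emph{transactional} one. The repair is to count all writes in~(i). The
condition must also cover \emph{partial} executions, in which each thread stops
at any point of a run, possibly inside a transaction. Otherwise we could make
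it vacuous in the example, by letting the right thread loop forever unless
$(a,b,c)=(0,2,1)$. Thus repaired, the condition implies the following one,
which is all that we need.
\begin{quote}
$(\dagger)$\; In every RSI-consistent execution of $P$, partial or complete, a
non-transactional write that has the same location $x$ and the same value as
another write is $\rhb$-comparable with every transactional read of~$x$.
\end{quote}

\begin{theorem}[Soundness and completeness]\label{thm:rsi}
Let $\impl P$ be the eager or the lazy RSI implementation of a program $P$.
Then $\out P{RSI}\subseteq\out{\impl P}{RA}$, with equality if $P$ satisfies
$(\dagger)$.
\end{theorem}

Both directions use a standard reformulation of acyclicity.

\begin{lemma}\label{lem:coh}
Let $h$ be a transitive relation on the events of a graph. Then
$\loc h\cup\mo\cup\rb$ is acyclic if and only if $h$, $\,h;\mo$, $\,h;\rb$ and
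$\rb;\mo$ are irreflexive.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, a cycle must contain an $\mo$ or $\rb$ edge.
Cut it at the targets of these edges into pieces
$w\ar{h^?}a\ar{\mo\cup\rb}w'$, where $w$ and $w'$ are writes to one location.
Suppose that $w'\ar{\mo^?}w$. If $a\neq w$, then $w\ar h a\ar{\mo\cup\rb}w$. If
$a=w$, then $w\ar\rb w'\ar\mo w$. Both are excluded. So $w\ar\mo w'$ in every
piece, and $\mo$ has a cycle, which is absurd.\qed
\end{proof}

The condition on $\rb;\mo$ concerns only updates. These are non-transactional
and keep their sources in both constructions below, and $\mo$ is preserved, so
this condition needs no further attention.

\subsection{Implementation Soundness}

Let $H$ be an RA-consistent execution of $\impl P$, and define $G$ as in
\S\ref{sec:sound}.

\paragraph{The Graph $G$ is RSI-Consistent}
Let $\varphi$ send the reads of each transaction $T$ to $s_T$ and fix all other
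events of $G$. We claim that
\begin{equation}\tag{$*$}\label{eq:phi}
a\ar\rhb b\quad\text{implies}\quad\varphi(a)\ar\hb\varphi(b).
\end{equation}
It suffices to check the four kinds of edges. For (1), use $\po$ in $H$: the
RSI implementations perform the writes of a body in order. For (2), use $\rf$
in $H$ and the definition of $\snap$. For (3) and (4), use
Lemma~\ref{lem:dep}(b) and~(c).

Hence $\rhb$ is irreflexive. Suppose that $w\ar\rhb a\ar{\mo\cup\rb}w$. If $a$
is a write or is non-transactional, \eqref{eq:phi} gives a violation of
\eqref{acyc} in $H$. If $a$ is a read of $T$, it gives $w\ar\hb s_T$, against
Lemma~\ref{lem:dep}(a). By Lemmas \ref{lem:dep} and~\ref{lem:coh}, $G$ is
RSI-consistent.

\paragraph{All Reads are Faithful}
Suppose not. Among the transactions with an unfaithful read, choose $T$ with
$c_T$ $\hb$-minimal. Let $r$ be its first unfaithful read, say of $x$. In $H$,
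let $w_1$ be the source of the snapshot read of $x$ by $T$, and let $w_2$ be
the source of its validation read $r_2$. These writes have the same value,
which is not that of $\snap(T,x)$.

The write $w_1$ is $\hb$-before $s_T$, but $w_2$ is not, as otherwise
$r_2\ar\rb\snap(T,x)\ar\hb r_2$. In particular $w_1\ne w_2$. Moreover $w_2$ is
non-transactional. It is not in $T$, whose writes follow $r_2$. If it were in
some $U\neq T$, then either $U$ goes first on $x$ and $w_2\ar\hb s_T$, or $T$
goes first and $r_2\ar\hb w_2\ar\rf r_2$.

Let $G'$ be the restriction of $G$ to the non-transactional events that are
$\hb$-before $r_2$, the transactions $U$ with $c_U\ar\hb r_2$, and the events
of $T$ up to and including $r$. The writes of any $U$ follow $c_U$, so $G'$
contains every write that is $\hb$-before $r_2$. It therefore contains $w_1$,
$w_2$ and the sources of all its reads. It is also closed under
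$\po$-predecessors, and $r$ is the last event of its thread in $G'$. By the
choice of $T$ and $r$, all other reads in $G'$ are faithful. Giving $r$ the
value of its source thus makes $G'$ a partial execution of $P$. It is
RSI-consistent, because its relations are contained in those of $G$.

In $G'$ we do not have $w_2\ar\rhb r$, since \eqref{eq:phi} would give
$w_2\ar\hb s_T$. Nor does any $\rhb$ edge leave $r$. Edges of kinds (1) and (2)
cannot start at a read that ends its thread. By Lemma~\ref{lem:dep}(b,c), an
edge of kind (3) or (4) to a transaction $U$ of $G'$ would put a release in the
last attempt of $T$ $\hb$-before $c_U$, and so before $r_2$, against (F2).
Hence $w_2$ and $r$ are incomparable, which contradicts $(\dagger)$.\qed

\subsection{Implementation Completeness}

Let $G$ be an RSI-consistent execution of $P$, and let $\pre(T)$ be the set of
events that are $\rhb$-before every event of $T$. The writes in $\pre(T)$ meet
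the hypotheses of Lemma~\ref{lem:read}, by the edges of kinds (2) and (3) and
by consistency.

Build an execution $H$ of $\impl P$ with one attempt per transaction. It has
the writes, the order $\mo$ and the non-transactional reads of $G$, the latter
with their sources. The snapshot and validation reads of $x$ by $T$ both read
from the $\mo$-greatest write to $x$ in $\pre(T)$. Validation then succeeds,
and by Lemma~\ref{lem:read} and (F3) each body repeats its run in $G$. It
remains to choose $\lo$ and to check consistency.

For each $T$, add to $\rhb$ a new node $s_T$, with edges from all of $\pre(T)$
and to all of $T$, and let $\prec$ be the transitive closure. Any detour
through $s_T$ can be replaced by an $\rhb$ edge. So $\prec$ is a strict partial
order that agrees with $\rhb$ on $G$. Let $\psi$ send the events of steps 1--3
of $T$ to $s_T$, its promotions to its first write, and its writer releases to
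its last write, and let $\psi$ fix all other events of $H$. Define a strict
partial order on the events of $H$ by
\[
a\lhd b\iff\psi(a)\prec\psi(b),\ \text{ or }\
\psi(a)=\psi(b)\text{ and }a\ar\po b .
\]
It contains $\po$, by the edges of kind (1). It contains $\rf$, by those of
kind (2) and the choice of sources.

To see that $\lhd$ separates sections, let $A$ and $B$ be sections on $x$ of
$T$ and $U\neq T$, with $B$ promoted. Compare a write of $U$ to $x$, in $\mo$,
with a write of $T$ to $x$ or, if there is none, with the source of a read of
$x$ in $T$. There are three cases.
\begin{itemize}
\item An edge of kind (3) leads from $U$ to $T$. Then $U\subseteq\pre(T)$, so
$\un(B)\lhd\rl(A)$.
\item $T$ writes to $x$ and $T\ar{\tx\mo}U$. Then $\un(A)\lhd\pl(B)$.
\item $T$ only reads $x$, and its read is $\rb$-before the write of $U$. By an
edge of kind (4), $s_T$ precedes the first write of $U$, so again
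$\un(A)\lhd\pl(B)$.
\end{itemize}
Lemma~\ref{lem:lock}(b) now provides $\lo$. Then $\hb\subseteq{\lhd}$, so $\hb$
is irreflexive.

Finally, suppose that $w\ar\hb a\ar{\mo\cup\rb}w$ in $H$. If $a$ is a write or
is non-transactional, then $w\ar\rhb a$, and $G$ is inconsistent. If $a$ is a
snapshot or validation read of $T$, then $w\prec s_T$, so $w\in\pre(T)$. This
contradicts the choice of the source of $a$. By Lemma~\ref{lem:coh}, $H$ is
RA-consistent, which proves Theorem~\ref{thm:rsi}.\qed

\section{Related and Future Work}\label{sec:related}

The implementations, the RSI model and the statement of Theorem~\ref{thm:si}
are due to Raad et al.~\cite{RLV}, who built on their study of parallel
snapshot isolation~\cite{PSI}. We know of no proof of that theorem other than
theirs. Lemmas \ref{lem:lock}(a) and~\ref{lem:dep}(b,c) have close counterparts
in their appendices, and Lemma~\ref{lem:coh} is a familiar way of presenting RA
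consistency (cf.~\cite{SRA}).

On the declarative side, giving a transaction two points is an old idea. It
appears in the start and commit timestamps of Berenson et al.~\cite{SI} and in
the work of Adya~\cite{Adya}. Biswas and Enea~\cite{BE} reduced SI to
serialisability by splitting each transaction into a reading and a writing
part. Closest to our completeness proof, Zhang et al.~\cite{Viper}
characterised SI by the acyclicity of graphs on begin and commit nodes, and the
graph that we sort is of this kind. What we add is that the two nodes can be
located in the lock-based code, so that one graph explains both directions of
the theorem under weak memory.

On the operational side, our soundness proof is the lock-point argument for
two-phase locking~\cite{EGLT,BHG}, with two points in place of one. Recently,
Mathiasen et al.~\cite{MTB} derived isolation levels from separation logic
specifications, and Xiong et al.~\cite{Mix} verified timestamp-based protocols
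under mixed isolation levels. Both establish that implementations conform to a
model, and concern implementations other than those studied here.

The counterexample of \S\ref{sec:rsi} is an instance of the ABA problem for
snapshots taken by reading twice, which Afek et al.~\cite{Afek} avoid by
tagging writes. Our passage to a first offending transaction follows the usual
proof of data-race-freedom guarantees~\cite{AH}.

A natural next step is to mechanise the proofs. It would also be of interest to
find a declarative model that describes the RSI implementations exactly when
$(\dagger)$ fails.

\end{document}
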